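\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Two-generated regular domains of dimension five]{Two-generated Artin--Schelter regular domains of dimension five: growth and the missing relation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a two-generated Artin--Schelter regular domain of dimension five has Gelfand--Kirillov dimension five if it is bigraded or noetherian. This removes the growth hypothesis from the classification of Zhou and Lu. We construct noetherian regular domains of relation type $(4,4,4,5)$, which answers a question of Fl{\o}ystad and Vatne and completes the list of types. We also answer negatively the question of Zhou and Lu on Lyndon words.
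\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be algebraically closed of characteristic zero. A connected graded algebra $A$ is \emph{regular of dimension $d$} (in the sense of Artin and Schelter) if it has global dimension $d$ and finite GK dimension, and $\mathrm{Ext}^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$.

We call $A$ \emph{two-generated} if it is generated by $A_1=kx\oplus ky$. It is \emph{bigraded} if $x,y$ can be chosen so that the relations are homogeneous in each variable. The \emph{type} of $A$ is the list of degrees of a minimal set of relations. We write $H_A$ for the Hilbert series and $\Phi_n$ for the $n$th cyclotomic polynomial.

\subsection*{Previous results}
Let $A$ be a two-generated regular domain of dimension five, and \emph{assume that $\GK A\ge4$}. Fl{\o}ystad and Vatne \cite[Theorem 5.6]{FV} proved that the type of $A$ is one of
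\begin{equation}\label{types}
(3,5,5),\quad(3,4,7),\quad(4,4,4),\quad(4,4,4,5),\quad(4,4,4,5,5),
\end{equation}
and that $H_A(t)^{-1}=(1-t)^2(1-t^2)(1-t^3)(1-t^j)$ with $j\in\{3,4,5\}$. In particular $\GK A=5$. They realized the first three types and asked whether the last two occur. Wang and Wu \cite{WW} classified type $(4,4,4)$ under a genericity condition.

Under the same growth assumption, Zhou and Lu \cite[Theorems A and B]{ZL} classified the bigraded domains. Up to isomorphism and interchange of the generators, these form sixteen families $\mathcal A,\dots,\mathcal P$, all strongly noetherian, Auslander regular and Cohen--Macaulay. Every type in \eqref{types} except $(4,4,4,5)$ occurs among them. Elle \cite{E} records the existence of type $(4,4,4,5)$ as open, and I know of no later solution.

\subsection*{New results}

\begin{main}\label{A}
Let $A$ be a two-generated regular domain of dimension five. Then either $\GK A=5$ or $H_A(t)^{-1}=(1-t)^3\Phi_{30}(t)$. The second alternative is impossible if $A$ is bigraded, or left or right noetherian.
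\end{main}

Combined with \cite{ZL}, this strengthens both main theorems of that paper.

\begin{maincor}
Up to isomorphism and interchange of the generators, the families $\mathcal A,\dots,\mathcal P$ contain all bigraded two-generated regular domains of dimension five, with no lower bound assumed on the GK dimension. All such domains are strongly noetherian, Auslander regular and Cohen--Macaulay.
\end{maincor}

Without the bigrading, the missing type does occur.

\begin{main}\label{C}
The quotient of $k\langle x,y\rangle$ by the four relations
\begin{gather*}
x^3y+x^2yx+xyx^2+yx^3,\qquad x^2y^2+y^2x^2+(xy+yx)^2,\\
xy^3+yxy^2+y^2xy+y^3x+(xy+yx)^2,\qquad xy^4-y^4x
\end{gather*}
is regular of dimension five and type $(4,4,4,5)$. It is a strongly noetherian, Auslander regular, Cohen--Macaulay PI domain. It belongs to a family of such algebras with at least five moduli.
\end{main}

Theorems \ref{A} and \ref{C}, with the results quoted above, give the following.

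\begin{maincor}
The types of two-generated noetherian regular domains of dimension five are exactly the five types in \eqref{types}.
\end{maincor}

An \emph{admissible order} is a well-order on words compatible with left and right multiplication. The \emph{obstructions} of $k\langle x,y\rangle/I$ are the leading words of the reduced Gr\"obner basis of $I$. Zhou and Lu asked whether the obstructions of a bigraded two-generated regular algebra are always Lyndon words, for a suitable admissible order (see also \cite{R}). They proved this in low dimension \cite[Theorem 8.1]{ZL}.

\begin{main}\label{E}
There is a bigraded two-generated noetherian regular domain which, for every admissible order on words in $x,y$, has an obstruction that is not a Lyndon word.
\end{main}

Our arguments use no computer calculation. We do not remove the hypothesis that $A$ is a domain. Nor do we exclude the exceptional series in Theorem \ref{A} for algebras that are neither bigraded nor noetherian on one side.

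\section{The missing type}

Write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$. On a graded algebra, let $\pi$ be the automorphism acting by $(-1)^n$ in degree $n$. An \emph{odd derivation} is a linear map $\partial$ of degree one with $\partial(ab)=\partial(a)b+\pi(a)\partial(b)$. It anticommutes with $\pi$.

Let $V=kx\oplus ky$. In the tensor algebra $T(V)$ put
\[
X=x^2,\quad Y=y^2,\quad Z=xy+yx,\quad u=[x,Z],\quad v=[y,Z].
\]
The odd derivations $\partial_x(b)=xb-\pi(b)x$ and $\partial_y(b)=yb-\pi(b)y$ take the following values.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
 &X&Y&Z&u&v\\ \hline
\partial_x&0&-v&u&[X,Z]&[Y,X]\\
\partial_y&-u&0&v&[X,Y]&[Y,Z]
\end{array}
\end{equation}

Let $W=\langle X,Y,Z\rangle\subset V^{\otimes2}$, and let $\Sigma\subset W\otimes W\subset V^{\otimes4}$ be the six-dimensional span of the squares $w^2$, $w\in W$. Call a three-dimensional subspace $R\subset\Sigma$ \emph{good} if it contains no $w^2$ with $0\ne w\in W$. This is an open condition on $R$. Define
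\[
A_R=T(V)/\bigl(R,\ [V,\Sigma]\bigr).
\]

\begin{theorem}\label{family}
If $R$ is good, then $A_R$ is regular of dimension five. It is a strongly noetherian, Auslander regular, Cohen--Macaulay PI domain. Its minimal relations are three quartics and $m(R)$ quintics, where $m(R)$ is the dimension of the space of fully symmetric tensors in $R\otimes V\subset V^{\otimes5}$.
\end{theorem}

The construction was suggested by the algebras $\mathcal K(p,p^{-1})$ of \cite{ZL}, whose relations are $\{X,Z\}$, $\{Y,Z\}$ and $\{X,Y\}+pZ^2$. To prove the theorem we build $A_R$ from a Clifford algebra. In Steps 1--3, $X,Y,Z$ are abstract generators of degree $2$, and $u,v$ are abstract generators of degree $3$.

\subsection*{Step 1. An auxiliary algebra}
Let $C=T(W)/(R,[W,\Sigma])$. This is the graded Clifford algebra of the system of three quadrics $W\to\Sigma/R$, $w\mapsto w^2$. The system has no base point, because $R$ is good. By Aubry--Lemaire \cite{AL} and Le Bruyn \cite{LB}, the graded Clifford algebra of a base-point-free system of $n$ quadrics in $n$ variables is regular of dimension $n$, with the Hilbert series of a polynomial ring. So $C$ has finite global dimension, and $H_C=(1-t^2)^{-3}$ in our grading.

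Squares of elements of $W$ are central in $C$. The trilinear expression $\{[a,b],c\}$ on $W$ is therefore alternating: it vanishes for $a=b$, and $\{[a,b],b\}=[a,b^2]=0$. Moreover $[c,\{[a,b],c\}]=[c^2,[a,b]]=0$. Hence
\[
\omega=\{[X,Y],Z\}
\]
is central in $C$. Let $D$ be obtained from $C$ by adjoining $u,v$ with the relations
\begin{equation}\label{D}
\{u,w\}=\{v,w\}=0\quad(w\in W),\qquad [u,v]=\omega .
\end{equation}
Then $D$ is an iterated Ore extension $C[u;\sigma][v;\sigma,\delta]$, where $\sigma|_W=-1$, $\sigma(u)=u$, $\delta(C)=0$ and $\delta(u)=-\omega$. The map $\delta$ is well defined because $\delta(uw+wu)=-\omega w+w\omega=0$. Thus $D$ has finite global dimension and
\[
H_D=(1-t^2)^{-3}(1-t^3)^{-2}.
\]

Since $u$ and $v$ anticommute with $\omega$, the elements $u^2,v^2$ are central. So $D$ is a finite module over the affine central subalgebra $S$ generated by $u^2$, $v^2$ and the image of $\Sigma$.

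\subsection*{Step 2. Two odd derivations}

\begin{lemma}\label{der}
The table \eqref{table} defines odd derivations of $D$, and
\[
\partial_x^2=[X,-],\qquad \partial_y^2=[Y,-],\qquad
\partial_x\partial_y+\partial_y\partial_x=[Z,-].
\]
\end{lemma}

\begin{proof}
The table and \eqref{D} are symmetric under $x\leftrightarrow y$, $X\leftrightarrow Y$, $u\leftrightarrow v$, and the calculation below does not depend on $R$. For existence, it thus suffices to check that $\partial=\partial_x$ sends each defining relation to zero in $D$.

For $a,b\in W$ we have $\partial\{a,b\}=\{\partial a,b\}+\{a,\partial b\}=0$, since $\partial W\subset\langle u,v\rangle$. So $\partial$ kills $\Sigma$, and in particular $R$. It also kills $[W,\Sigma]$, since $u$ and $v$ commute with $\Sigma$.

For $w\in W$ we have
\[
\partial\{u,w\}=\{[X,Z],w\}+[\partial w,u],\qquad
\partial\{v,w\}=\{[Y,X],w\}+[\partial w,v].
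\]
The first expression vanishes term by term for $w=X,Z$, and the second for $w=X,Y$. In the two remaining cases the value is $-\omega+[u,v]=0$. Finally,
\begin{align*}
\partial[u,v]&=\{[X,Z],v\}-\{[Y,X],u\}=2[X,Z]v+2[X,Y]u,\\
\partial\omega&=\{-2Xv,Z\}+\{[X,Y],u\}=2[X,Z]v+2[X,Y]u.
\end{align*}
So $\partial_x$ and $\partial_y$ exist.

Both sides of each stated identity are ordinary derivations, so we compare them on the generators $X,Y,Z,u,v$. The values of $\partial_x^2$ are
\[
0,\quad[X,Y],\quad[X,Z],\quad[X,u],\quad[X,v],
\]
and those of $\partial_x\partial_y+\partial_y\partial_x$ are
\[
[Z,X],\quad[Z,Y],\quad0,\quad[Z,u],\quad[Z,v].
\]
The identity for $\partial_y^2$ follows by symmetry.
\end{proof}

\subsection*{Step 3. Adjoining $x$ and $y$}
Form $D'=D[x;\pi,\partial_x]$, and extend $\partial_y$ to $D'$ by $\partial_y(x)=Z$. This is possible because, for $b\in D$,
\[
\partial_y\bigl(xb-\pi(b)x-\partial_xb\bigr)
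=[Z,b]-\partial_x\partial_yb-\partial_y\partial_xb=0.
\]
Put $E=D'[y;\pi,\partial_y]$. This algebra has finite global dimension.

We claim that $\xi=x^2-X$ and $\eta=y^2-Y$ are central in $E$. For $b\in D$ we have $[x^2,b]=\partial_x^2b=[X,b]$. Also $[x,\xi]=-\partial_xX=0$ and $[y,\xi]=Zx-xZ+u=0$. So $\xi$ is central. Next, $\partial_y^2=[Y,-]$ holds on all of $D'$, since $\partial_y^2x=v=[Y,x]$. So $\eta$ commutes with $D'$, and $[y,\eta]=-\partial_yY=0$.

The monomials $x^iy^j$ form a $D$-basis of $E$ on either side. By triangularity, so do the elements $\xi^i\eta^jb$ with $b\in\{1,x,y,xy\}$. Hence $\xi,\eta$ is a regular sequence, and $B=E/(\xi,\eta)$ is free over $D$ on $1,x,y,xy$. In particular
\begin{equation}\label{HB}
H_B=\frac1{(1-t)^2(1-t^2)(1-t^3)^2}
=1+2t+4t^2+8t^3+13t^4+20t^5+\cdots .
\end{equation}

We next use a classical argument from the theory of regular local rings. Let $G$ be connected graded of finite global dimension, let $\mathfrak m=G_{>0}$, and let $\theta\in\mathfrak m\setminus\mathfrak m^2$ be a homogeneous central non-zero-divisor. Then $G/(\theta)$ has finite global dimension. Indeed, $\mathfrak m/\theta\mathfrak m$ has finite projective dimension over $G/(\theta)$. Its submodule $\theta G/\theta\mathfrak m$ is a shift of $k$, and is a direct summand because it embeds in the semisimple quotient $\mathfrak m/\mathfrak m^2$.

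In $E$, the degree two part of $\mathfrak m^2$ is spanned by $x^2,xy,y^2,Z$. So $\xi$ and $\eta$ are linearly independent modulo $\mathfrak m^2$. Applying the argument twice shows that $B$ has finite global dimension.

The algebra $B$ is a finite module on each side over the affine commutative algebra $S$. It is therefore strongly noetherian and PI. By Stafford and Zhang \cite{SZ94}, a connected graded noetherian PI algebra of finite global dimension is an Auslander regular, Cohen--Macaulay domain, and its global and GK dimensions agree. Such an algebra is Artin--Schelter regular \cite[Theorem 6.3]{L}. By \eqref{HB}, $B$ has dimension five.

\subsection*{Step 4. The presentation}
The map $T(V)\to B$ sends the elements named $X,Y,Z,u,v$ to their namesakes, so it is surjective. It kills $R$. It also kills $[V,\Sigma]$, because $\partial_x$ and $\partial_y$ kill $\Sigma$ in $D$. So it factors through $A_R$.

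To obtain an inverse, we check that all defining relations of $B$ hold in $A_R$. The relations introduced in Step 3 hold identically in $T(V)$. The relations of $C$ hold because $R=0$ and $\Sigma$ is central in $A_R$. In $T(V)$ we have
\[
[x,\{X,Z\}]=\{X,u\},\quad [x,\{X,Y\}]=-\{X,v\},\quad [x,Z^2]=\{Z,u\}.
\]
Together with the three symmetric identities and \eqref{table}, these give
\begin{equation}\label{six}
[V,\Sigma]=\{W,u\}+\{W,v\}.
\end{equation}
The last relation of $D$ then follows from the identity $[u,v]-\omega=\partial_x\{v,Z\}$ in $T(V)$. Thus $A_R\cong B$.

By \eqref{HB}, the ideal of relations has dimension $32-20=12$ in degree five. The consequences of $R$ in that degree span $R\otimes V+V\otimes R$, a sum of two six-dimensional spaces. So the number of minimal quintic relations is
\[
\dim\bigl((R\otimes V)\cap(V\otimes R)\bigr).
\]
Since $R\subset W\otimes W$, a tensor in this intersection is fixed by the transpositions $(12),(34),(23),(45)$, and so is fully symmetric. Conversely, a fully symmetric tensor in $R\otimes V$ lies in $V\otimes R$. This proves Theorem \ref{family}. \qed

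\begin{proof}[Proof of Theorem \ref{C}]
Let $e_i$ be the sum of all words of length four containing $y$ exactly $i$ times. Then $e_1=\{X,Z\}$, $e_2=\{X,Y\}+Z^2$ and $e_3=\{Y,Z\}$. Take
\[
R=\langle e_1,\ e_2,\ e_3+Z^2\rangle .
\]
If $(\alpha X+\beta Y+\gamma Z)^2\in R$, then the coefficients of $X^2$ and $Y^2$ give $\alpha=\beta=0$. As $Z^2\notin R$, the space $R$ is good.

The tensor $Z^2$ is not fully symmetric, so the fully symmetric tensors in $R$ are spanned by $e_1,e_2$. A fully symmetric tensor of degree five has the form
\[
F=\Bigl(\sum_{i=0}^4c_ie_i\Bigr)x+\Bigl(\sum_{i=0}^4c_{i+1}e_i\Bigr)y=F_xx+F_yy.
\]
It lies in $R\otimes V$ exactly when $c_i=0$ for all $i\neq2$. Hence $m(R)=1$, and $A_R$ has type $(4,4,4,5)$.

By \eqref{table}, the space $[V,R]$ contains
\begin{gather*}
\{X,u\},\qquad \{X,v\}-\{Z,u\},\qquad \{Z,v\}-\{Y,u\},\\
\{Y,u\}-\{Z,v\}+\{Z,u\},\qquad \{Y,v\}+\{Z,v\}.
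\end{gather*}
Together with $\{Y,v\}=y^4x-xy^4$, these span the space \eqref{six}. So $A_R$ has the stated presentation.

Finally, consider pairs $([F],R)$ where $F$ is fully symmetric, $F_x,F_y$ are linearly independent, and $R\subset\Sigma$ is a three-dimensional space containing both. They form a $\mathbb P^3$-bundle over an open subset of $\mathbb P^5$. The pairs with $R$ good and $m(R)=1$ form a nonempty open subset, on which $R$ determines $[F]$. This gives an eight-dimensional family of spaces $R$ for which $A_R$ has type $(4,4,4,5)$. Two of these algebras are isomorphic as graded algebras exactly when the spaces $R$ are conjugate under $\mathrm{PGL}(V)$. That group has dimension three, which leaves at least five moduli.
\end{proof}

\section{Gelfand--Kirillov dimension}

Let $A$ be a two-generated regular domain of dimension five. Having finite GK dimension, it is an Ore domain. Let $Q$ be its division ring of fractions.

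We use the following standard facts \cite[Corollary 2.2 and Proposition 3.1]{SZ97}. The minimal resolution of $k$ has the form
\begin{multline*}
0\to A(-\ell)\to A(1-\ell)^2\xrightarrow{\varphi_4}\bigoplus_iA(-b_i)
\xrightarrow{\varphi_3}\bigoplus_iA(-a_i)\\
\xrightarrow{\varphi_2}A(-1)^2\to A\to k\to0,
\end{multline*}
with finite sums and $b_i=\ell-a_i$. Its dual is, up to shift, the minimal resolution of $k$ on the other side. Thus $H_A=1/p$, where
\[
p(t)=1-2t+\sum_it^{a_i}-\sum_it^{b_i}+2t^{\ell-1}-t^\ell .
\]
All roots of $p$ are roots of unity, and $\GK A$ is the multiplicity of the root $1$. This multiplicity is odd, since $p(t)=-t^\ell p(1/t)$.

\subsection{A lower bound for the Hilbert function}
The idea of measuring a graded domain over a subfield $k(z)$, and then applying Tsen's theorem, goes back to Artin and Stafford \cite{AS}. Put
\[
z=xy^{-1},\qquad z_i=y^izy^{-i}\quad(i\in\mathbb Z),\qquad K=k(z)\subset Q.
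\]
Since $z\notin k$, it is transcendental over $k$. Let $P_n$ be the left $K$-span of $A_ny^{-n}$ in $Q$, and set
\[
d_n=\dim_KP_n,\qquad s_n=\dim_kA_n-\dim_kA_{n-1}.
\]
The space $A_ny^{-n}$ is spanned by the products $z_0^{\epsilon_0}\cdots z_{n-1}^{\epsilon_{n-1}}$ with $\epsilon_i\in\{0,1\}$. Hence
\[
P_{n+1}=P_n+P_nz_n,\qquad d_0=d_1=1.
\]
The stabilizer $\{q\in Q:P_nq\subset P_n\}$ is a division subalgebra of $Q$, because an injective endomorphism of a finite-dimensional $K$-space is bijective.

\begin{lemma}\label{growth}
\leavevmode
\begin{enumerate}
\item[(a)] We have $d_n\le s_n$. If $d_n=s_n$, then $d_j=s_j$ for all $j\le n$.
\item[(b)] If $d_{m+1}=d_m$, then $d_{jm+1}=d_{jm}$ for all $j\ge1$.
\item[(c)] We have $\GK A\geq3$, and $A$ has no quadratic relation.
\item[(d)] If $A$ has a cubic relation, then $d_{n+2}>d_n$ for all $n\ge0$. Consequently $d_n\ge\lfloor n/2\rfloor+1$.
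\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra $A_K=K\otimes_kA$ is a central localization of a polynomial ring over $A$, so it is a domain. The graded space $U=\bigoplus_nP_ny^n$ is a right $A_K$-module via $w\cdot(\kappa\otimes b)=\kappa wb$. It is generated by $1$, which is killed by $\lambda=1\otimes x-z\otimes y$. So $U$ is a quotient of $M=A_K/\lambda A_K$. Since $\dim_KM_n=s_n$, we get $d_n\le s_n$.

Let $J$ be the kernel of $M\to U$. If $J_n=0$, then $\bigoplus_{j<n}J_j$ is a finite-dimensional submodule of $M$, because $A_K$ is generated in degree one. But $\mathrm{Ext}^i_{A_K}(K,A_K)=0$ for $i=0,1$, which gives $\mathrm{Hom}_{A_K}(K,M)=0$. So this submodule is zero.

(b) The stabilizer of $P_m$ contains $z_m$, and hence contains $y^mKy^{-m}$. Therefore $P_{m+n}=P_m\cdot y^mP_ny^{-m}$. If $z_n$ stabilizes $P_n$, it follows that $z_{m+n}$ stabilizes $P_{m+n}$. Now use induction on $j$.

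(c) By (a), $s_n\ge1$ for all $n$, so $\GK A\ge2$. Being odd, $\GK A$ is at least $3$. A quadratic relation of a domain is not a product of linear forms. Such a relation would therefore make $A$ a quotient of a quantum plane or the Jordan plane, and these have GK dimension $2$.

(d) Write the cubic relation as $f_1x+f_2y=0$. Both $f_i$ are nonzero in $A_2$, since $A$ is a domain with no quadratic relation. Then
\[
(f_1y^{-2})z_2+f_2y^{-2}=0,
\]
so $z_2$ lies in the division algebra generated by $z_0,z_1$. Writing the relation as $xg_1+yg_2=0$ gives $z_0(yg_1y^{-3})+yg_2y^{-3}=0$. So $z_0$ lies in the division algebra generated by $z_1,z_2$. Conjugating by powers of $y$, we see that any two consecutive $z_i$ generate the same division algebra $L$, which contains all the $z_i$.

Suppose $d_{n+2}=d_n$. Then $z_n$ and $z_{n+1}$ stabilize $P_n$, and hence so does $L$. As $1\in P_n$, we get $L\subset P_n$. Thus $L$ has finite left dimension $e$ over $K$, and right multiplication embeds $L^{\mathrm{op}}$ in $M_e(K)$. So $L$ is a PI division algebra of GK dimension at most one. It is finite over its centre by Kaplansky's theorem, and the centre has transcendence degree at most one over $k$. By Tsen's theorem $L$ is commutative.

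Hence $L$ is the function field of a smooth projective curve. The $z_i$ are images of $z$ under automorphisms of $L$, so their polar divisors $\Delta_i$ all have degree $e$. The poles of the functions in $A_jy^{-j}$ are bounded by $\Delta_0+\dots+\Delta_{j-1}$. Therefore $\dim A_j\le je+1$ for all $j$, contradicting (c).
\end{proof}

\subsection{The candidates of GK dimension three}
The rank argument in the next proof follows \cite[Section 5]{FV}.

\begin{lemma}\label{list}
Suppose $\GK A=3$, and write $p=(1-t)^3r$. Then $A$ has a cubic relation, and $r$ is one of the following:
\begin{enumerate}
\item[(i)] $1+t+t^{N-1}+t^N$ with $N\ge4$;
\item[(ii)] $1+t-t^3+t^5+t^6$;
\item[(iii)] $1+t-t^3-t^4+t^6+t^7=(1+t)\Phi_{18}$;
\item[(iv)] $1+t-t^3-t^4-t^5+t^7+t^8=\Phi_{30}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\min a_i\ge3$. By minimality every $b_i>a$, so $\ell>2a$.

Over $Q$, the kernel of $\varphi_3$ is the image of $\varphi_4$, and has dimension one. None of its coordinate projections is zero, since otherwise a differential in the dual minimal resolution would kill a basis vector. So $\varphi_3$ is injective on the span of any proper subset of the basis.

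Let $a\le c<\ell-a$. The basis vectors with $b_i\le c$ form a proper subset. They map into the span of the basis vectors with $a_i\le c$, and into the kernel of $\varphi_2$. Since $\varphi_2$ is nonzero on that span,
\[
\#\{i:b_i\le c\}\le\#\{i:a_i\le c\}-1.
\]
Write $p/(1-t)=\sum q_ct^c$. The $q_c$ are the partial sums of the coefficients of $p$, so
\[
q_0=1,\qquad q_c=-1\quad(1\le c<a),\qquad q_c\ge0\quad(a\le c<\ell-a).
\]

Now write $r=\sum r_ct^c$, of degree $N=\ell-3\ge2a-2$. We have $r_c=r_{N-c}$ and $q_c=r_c-2r_{c-1}+r_{c-2}$. Hence $r_c=1-\binom c2$ for $0\le c<a$, and the sequence $r_{a-2},\dots,r_{N-a+2}$ is convex. In particular
\[
r_c\le r_{a-1}\qquad(a-1\le c\le N-a+1),
\]
and $r_c\le0$ for $2\le c\le N-2$. Since $H_A(t)>0$ on $(0,1)$ and $r(1)\neq0$, we have $r(1)>0$. This says that
\begin{equation}\label{three}
\sum_{c=2}^{N-2}|r_c|\le3.
\end{equation}

If $a\ge5$, then $r_4=-5$, contradicting \eqref{three}.

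If $a=4$, then $r_c\le-2$ for $3\le c\le N-3$. So $N=6$ and $r=1+t-2t^3+t^5+t^6$. With $\tau=t+t^{-1}$ we have $t^{-3}r=\tau^3+\tau^2-3\tau-4$. This cubic has discriminant $-83$, so it has a non-real root. Then $r$ has a root off the unit circle, which is impossible.

So $a=3$, and $r_2,\dots,r_{N-2}$ is a convex sequence with both ends zero. If it vanishes identically, we are in case (i). Otherwise all its interior terms are negative, and $r_{N-3}=r_3=q_3-1\ge-1$. By \eqref{three} there are one, two or three interior terms, all equal to $-1$. These are cases (ii)--(iv).
\end{proof}

\subsection{Proof of Theorem \ref{A}}
If $\GK A\ge4$, then $\GK A=5$ by \cite[Theorem 5.6]{FV}. By Lemma \ref{growth}(c) we may therefore assume $\GK A=3$. Then Lemma \ref{list} and Lemma \ref{growth}(d) apply.

\smallskip
\emph{Cases (i) and (ii).} For $0<t<1$, Lemma \ref{growth} gives
\[
\frac1{(1-t)^2r(t)}=\sum s_nt^n\ge\sum\bigl(\lfloor n/2\rfloor+1\bigr)t^n=\frac1{(1-t)^2(1+t)}.
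\]
So $r(1)\le2$. But in these cases $r(1)$ is $4$ or $3$.

\smallskip
\emph{Case (iii).} Here
\[
\sum(s_n-s_{n-1})t^n=\frac1{(1-t)r(t)}=\frac{g(t)}{1-t^{18}},
\]
where $g$ is a polynomial of degree $10$ with $g(1)=9$. So $s_{10}=\dots=s_{17}=9$. Since $d_{17}\ge9$, Lemma \ref{growth}(a) gives $d_n=s_n$ for all $n\le17$. Then $d_{15}=d_{17}$, contradicting Lemma \ref{growth}(d).

\smallskip
Only case (iv) remains, which proves the first assertion. Assume from now on that $p=(1-t)^3\Phi_{30}$.

\smallskip
\emph{$A$ is not bigraded.} Suppose it is. Its bigraded Hilbert series is $1/\tilde p$, where $\tilde p\in\mathbb Z[t_1,t_2]$ and $\tilde p(t,t)=p(t)$. The series converges on the open unit bidisc, so $\tilde p$ has no zero there. Also $\tilde p(0,0)=1$. Jensen's formula, applied to $\tilde p(t,\zeta t)$ for each $|\zeta|=1$, shows that $\tilde p$ has Mahler measure one.

By Boyd's theorem \cite{B}, an integer polynomial of Mahler measure one is, up to sign and a monomial, a product of cyclotomic polynomials evaluated at Laurent monomials. A factor $\Phi_n(t_1^it_2^j)$ with $ij<0$ has zeros in the bidisc. So $\pm\tilde p$ is a product of factors $\Phi_n(t_1^it_2^j)$ with $i,j\ge0$ not both zero.

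Since $A$ is a domain, $\tilde p(t_1,0)=1-t_1$ and $\tilde p(0,t_2)=1-t_2$. Hence the factors with $ij=0$ multiply to $\pm(1-t_1)(1-t_2)$. Setting $t_1=t_2=t$, we find that $\pm(1-t)\Phi_{30}(t)$ is a product of polynomials $\Phi_n(t^c)$ with $c\ge2$. One of them vanishes at $1$, and so equals $t^c-1$. It is divisible by $\Phi_q(t)$ for a prime $q\mid c$, whereas $(1-t)\Phi_{30}(t)$ is not. This is a contradiction.

\smallskip
\emph{$A$ is not noetherian on either side.} Passing to the opposite algebra if necessary, suppose $A$ is right noetherian. We have
\[
\sum(s_n-s_{n-1})t^n=\frac1{(1-t)\Phi_{30}(t)}=\frac{g(t)}{1-t^{30}},
\]
where now $g$ has degree $21$, $g(1)=30$ and $g\equiv1\pmod{t^2}$. Therefore
\begin{equation}\label{s}
s_{21}=\dots=s_{29}=30,\qquad s_{30}=s_{31}=31,\qquad s_n=n+O(1).
\end{equation}

The algebra $A_K$ is right noetherian of finite global dimension. So the cyclic module $U$ from Lemma \ref{growth} has a finite resolution by finitely generated graded free modules. Thus $\sum d_nt^n=\chi(t)/p(t)$ for a polynomial $\chi$. Put $\delta_n=d_n-d_{n-1}\ge0$. Partial fractions and the bounds $n/2\le d_n\le s_n$ show that, for large $n$,
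\[
\delta_n=\beta+\varepsilon_n,\qquad \tfrac12\le\beta\le1.
\]
Here $\beta$ is constant, and $\varepsilon_n$ is a fixed linear combination of the $n$th powers of the primitive $30$th roots of unity. In particular $\varepsilon_{n+15}=-\varepsilon_n$. Also, if $30\nmid m$, then $\varepsilon_n$ sums to zero over any $30$ consecutive terms of an arithmetic progression with difference $m$.

Suppose $\delta_{m+1}=0$ with $m\ge1$. By Lemma \ref{growth}(b), $\delta_{jm+1}=0$ for all $j\geq1$. As $\beta>0$, this forces $30\mid m$. Hence $\delta_n\ge1$ for every even $n\geq2$.

The average of $\delta_n$ over $30$ consecutive large even integers is $\beta\le1$. So $\beta=1$, and $\varepsilon_n=0$ for large even $n$. Since $\varepsilon_{n+15}=-\varepsilon_n$, we get $\delta_n=1$ for all large $n$. By Lemma \ref{growth}(b) again, $\delta_n\ge1$ for all $n\ge2$.

It follows that $d_{31}\ge31=s_{31}$. Lemma \ref{growth}(a) and \eqref{s} now give $d_{27}=d_{29}=30$, contradicting Lemma \ref{growth}(d). \qed

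\section{Lyndon words}

Following \cite{ZL}, take $y>x$, and call a word \emph{Lyndon} if it is lexicographically greater than all its proper rotations. We use three standard facts \cite{Re}.
\begin{itemize}
\item No nonempty proper prefix of a Lyndon word is also a suffix.
\item Every Lyndon word is the lexicographically largest word of a bihomogeneous element of the free Lie algebra $\mathfrak f\subset k\langle x,y\rangle$.
\item Reversal of words acts on $\mathfrak f_n$ by $(-1)^{n-1}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{E}]
Choose $w,w_1,w_2\in\mathfrak f$ of bidegree $(3,3)$ whose lexicographically largest words are respectively
\[
y^3x^3,\qquad y^2xyx^2,\qquad y^2x^2yx.
\]
Then $y^3x^3$ occurs in $w$ but not in $w_1$ or $w_2$. By reversal, the same is true of $x^3y^3$.

Put $h=[w_1,w_2]$. Let $\mathfrak g$ be the quotient of $\mathfrak f$ by the ideal generated by $[x,w]$, $[y,w]$ and $\mathfrak f_{\ge13}$. It is a finite-dimensional bigraded Lie algebra in which $w$ and $h$ are central, and $w\ne0$.

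We also have $h\neq0$ in $\mathfrak g$. Indeed, $y^3x^3$ has no self-overlap, so $\{w\}$ is a Gr\"obner basis of the associative ideal $(w)$ for the degree-lexicographic order. The largest word of $h$ is $y^2xyx^2\cdot y^2x^2yx$, which does not contain $y^3x^3$. So $h\notin(w)$, and $h$ has degree $12$.

Let $\mathcal U(\mathfrak g)$ be the enveloping algebra, and define
\[
A=\mathcal U(\mathfrak g)/(w^2-h).
\]
This algebra is bigraded and two-generated, and has no relation of degree at most six. Extend $h,w$ to a homogeneous basis of $\mathfrak g$, listing the remaining elements in order of non-increasing degree. This presents $\mathcal U(\mathfrak g)$ as an iterated Ore extension of $k[h,w]$ by derivations that kill $h$ and $w$. Hence $A$ is an iterated graded Ore extension, by derivations, of $k[h,w]/(w^2-h)=k[w]$. So $A$ is a noetherian domain, and it is regular by \cite[Proposition 2]{AST}.

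Let $\prec$ be any admissible order. If $xy\prec yx$, then replacing a factor $xy$ by $yx$ increases a word, so the largest word of bidegree $(3,3)$ is $\mu=y^3x^3$. Otherwise it is $\mu=x^3y^3$. Every word in the relation
\[
w^2-w_1w_2+w_2w_1
\]
is a product of two words of bidegree $(3,3)$, and $\mu^2$ occurs in the first term only. So $\mu^2$ is the leading word of this relation, and hence contains an obstruction.

That obstruction has length at least seven, since $A$ has no relation of smaller degree. As a factor of $\mu^2$ it has period six. It therefore has a nonempty proper prefix that is also a suffix, and so it is not a Lyndon word.
\end{proof}

\end{document}
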